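\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\bt}{\mathbf t}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Berry--Esseen bounds for the $L_1$-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Berry--Esseen rate $n^{-1/2}$ holds for the $L_1$-norm of a normalized sum of $n$ i.i.d.\ centered random functions. The summands need an integrable envelope and a variance function that is not too often very small; their correlations are arbitrary. The classical theorems giving this rate in infinite dimensions require a smooth norm and do not apply to $L_1$. Our bound is dimension-free, and its rate cannot be improved in general. For non-lattice summands we obtain the faster rate $n^{-2/3+\theta}$ for every $\theta>0$. This covers the empirical $1$-Wasserstein distance on an interval and the $L_1$-discrepancy of random points in a cube of any dimension.
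\end{abstract}

\maketitle

\section{Introduction}
Let $(T,\mu)$ be a probability space, let $X=(X(t))_{t\in T}$ be a jointly measurable centered process with $|X(t)|\le1$, and let $X_1,\dots,X_n$ be independent copies of $X$. Write $W:=n^{-1/2}\sum_{i=1}^nX_i$, and let $Z$ be a centered Gaussian process with the covariance of $X$. We study
\begin{equation}\label{eq:delta}
\Delta_n:=\sup_{r\ge0}\big|\Pr(\|W\|_1\le r)-\Pr(\|Z\|_1\le r)\big|,\qquad \|y\|_1:=\int_T|y|\,d\mu .
\end{equation}
When $T$ is finite, $\|W\|_1$ is the $\ell_1$-statistic for a mean vector, whose dimension may be far larger than $n$. When $X(t)=1\{U\le t\}-\Pr(U\le t)$ for a real random variable $U$, it is a multiple of the Wasserstein distance between the empirical and the true law of $U$.

For the Hilbert norm, the analogue of \eqref{eq:delta} is well understood. It is $O(n^{-1/2})$ with a constant depending on finitely many eigenvalues of the covariance \cite{Y82,SUZ89}, and for centered balls it is even $O(n^{-1})$ under further conditions \cite{BG96}. G\"otze \cite{G86} extended the rate $n^{-1/2}$ to smooth functionals on Banach spaces whose gradient satisfies a variance condition; see \cite{PR89,BGZ93} for this theory. The $L_1$-norm is outside its scope, since its gradient jumps whenever a coordinate changes sign. To our knowledge, whether the Berry--Esseen rate holds for this norm has remained open.

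Three other approaches give weaker bounds. First, general results on suprema of empirical processes give the rate $n^{-1/6}$ \cite{Gi23}; see also \cite{GF20} on $\ell_p$-statistics. Second, if $|T|=d$, one can use bounds for convex sets \cite{B03}, or the recent sharp bounds for rectangles \cite{AL26,CCKK26} applied to the $2^d$ facets of the ball. These grow polynomially in $d$. Third, for the one-dimensional empirical process, the Hungarian coupling \cite{KMT75} gives $n^{-1/2}\log n$.

Our main result is that
\begin{equation}\label{eq:main}
\Delta_n=O(n^{-1/2})
\end{equation}
whenever some negative power of $\sigma(t):=(\E X(t)^2)^{1/2}$ is integrable. No condition on the correlations is needed, and the rate is attained. For non-lattice summands with $\int\sigma^{-1/3}d\mu<\infty$ and covariance of infinite rank, we show further that
\begin{equation}\label{eq:fast}
\Delta_n=O(n^{-2/3+\theta})\quad\text{for every }\theta>0.
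\end{equation}
For the empirical process, \eqref{eq:fast} improves on the Hungarian coupling by a power of $n$.

The proofs rest on the decay of the characteristic function of a slightly smoothed norm. One integration by parts gains a factor $1/\lambda$ at frequency $\lambda$, but it creates terms concentrated near the hyperplanes $\{W(t)=0\}$, which we call kinks. A second integration across a kink would lose this gain. We therefore integrate each term along a direction that is tangent to all the kinks it already contains. The size of each new singular factor is then cancelled by the conditional probability of the new kink, so the procedure can be repeated any fixed number of times. It requires the gradient of the norm to stay away from the span of the kink normals. We deduce this from the strict convexity that the $L_1$-norm acquires under Gaussian noise.

Sections \ref{sec:main} and \ref{sec:special} contain the general and the non-lattice bounds, and Section \ref{sec:appl} applies them to empirical distribution functions. Section \ref{sec:smooth} states the smoothing inequalities. Proofs follow in Sections \ref{sec:proofs} and \ref{sec:proofs2}, with standard tools collected in Section \ref{sec:aux}.

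\subsection{Notation}
We write $\langle f,y\rangle:=\int fy\,d\mu$ and $\|y\|_p$ for the $L_p(\mu)$-norm. On $\R^n$, $|\cdot|_p$ is the $\ell_p$-norm and $|\cdot|:=|\cdot|_2$. Let $\varsigma_1\ge\varsigma_2\ge\dots$ be the eigenvalues of the covariance operator of $X$ on $L_2(\mu)$, so that $\sum_j\varsigma_j\le1$. For $\varsigma_j>0$, let $e_j$ be the corresponding orthonormal eigenfunctions. After removing a null set from $T$, we have for every $t$
\begin{equation}\label{eq:KL}
X(t)=\sum_j\sqrt{\varsigma_j}\,\zeta_je_j(t),\qquad Z(t)=\sum_j\sqrt{\varsigma_j}\,g_je_j(t),\qquad\sum_j\varsigma_je_j(t)^2=\sigma(t)^2\le1 .
\end{equation}
Here the $\zeta_j:=\langle X,e_j\rangle/\sqrt{\varsigma_j}$ are orthonormal in $L_2(\Pr)$, the $g_j$ are i.i.d.\ $N(0,1)$, and the series converge in $L_2(\Pr)$. A constant said to depend on $\varsigma_K$ depends only on a positive lower bound for it. An event is \emph{overwhelming} if its complement has probability $O(n^{-A})$ for every $A$.

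\section{Gaussian Approximations}\label{sec:main}
The coordinates of small variance enter our bounds through
\[
\beta_n:=\int_T\big(1\vee n\sigma(t)^2\big)^{-1/6}d\mu(t)\in[n^{-1/6},1].
\]

\begin{theorem}[Gaussian Approximation, General Case]\label{t1}
For every $\theta>0$ there is an integer $K$ such that, if $\varsigma_K>0$, then
\[
\Delta_n\le\frac{C}{\sqrt n}\big(1+n^\theta\beta_n\big),
\]
where $C$ depends only on $\theta$ and $\varsigma_K$.
\end{theorem}

\begin{remark}[Dependence on the Dimension]
Let $T=\{1,\dots,d\}$ with uniform $\mu$ and $\min_t\sigma(t)\ge b>0$. Taking $\theta=1/6$ gives $\Delta_n\le Cn^{-1/2}$. The constant depends only on $b$ and on the $K$-th eigenvalue of the covariance matrix divided by $d$, where $K$ is an absolute constant. Some spectral condition is necessary for such uniformity. If the coordinates are independent signs and $d\to\infty$ with $n$ fixed, then $\|W\|_1$ and $\|Z\|_1$ converge to different constants, so $\Delta_n\to1$.
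\end{remark}

For a fixed distribution, the spectral condition can be dropped.

\begin{corollary}[Berry--Esseen Theorem in $L_1$]\label{c1}
Let $\mathsf m$ be a $\sigma$-finite measure on $T$. Let $X$ be a jointly measurable centered process with $|X(t)|\le b(t)$ for some $b\in L_1(\mathsf m)$, and define $\Delta_n$ with the norm of $L_1(\mathsf m)$. Then $\Delta_n=O(n^{-1/2+\theta})$ for every $\theta>0$. If in addition
\begin{equation}\label{eq:var}
\int_{\{\sigma>0\}}b\,(b/\sigma)^\alpha\,d\mathsf m<\infty\quad\text{for some }\alpha>0,
\end{equation}
then $\Delta_n=O(n^{-1/2})$.
\end{corollary}

The proof also gives the regularity of the limit law.

\begin{proposition}[Density of the Norm]\label{p:density}
There is an absolute constant $K$ such that, if $\varsigma_K>0$, then $\|Z\|_1$ has a density bounded by a constant depending only on $\varsigma_K$. If all $\varsigma_j$ are positive, this density is infinitely differentiable on $\R$.
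\end{proposition}

\begin{remark}[Relation to Previous Work and Scope]
Boundedness of the density of a Gaussian norm is studied in \cite{RT86,Ba96}; it can fail even for equivalent norms on Hilbert space. We treat only centered balls and summands with an envelope. The centering matters: if $\int Z\,d\mu=0$ and $\Pr(\sup_tZ(t)\le1)>0$, then $\|Z-1\|_1$ has an atom. We do not know whether \eqref{eq:var} is needed for the exact rate.
\end{remark}

The rate in \eqref{eq:main} is optimal even when the covariance has infinite rank.

\begin{proposition}[Lower Bound on $\Delta_n$]\label{p:lower}
There is a process $X$ with $|X(t)|\le1$, $\sigma(t)\ge1/2$ and $\varsigma_j>0$ for all $j$, such that $\inf_n\sqrt n\,\Delta_n>0$.
\end{proposition}

\section{Gaussian Approximation for a Special Case: Non-Lattice Summands}\label{sec:special}
The example behind Proposition \ref{p:lower} has a lattice component. The following condition of Cram\'er type excludes this:
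\begin{itemize}
\item[(N)] there is $D\ge1$ such that, for all measurable $f\colon T\to[-1,1]$ and all $|\xi|\ge1$,
\[
\big|\E e^{\ii\xi\langle f,X\rangle}\big|\le1-D^{-1}\big(\Var\langle f,X\rangle\big)^2 .
\]
\end{itemize}

\begin{theorem}[Gaussian Approximation, Non-Lattice Case]\label{t2}
For every $\theta>0$ there is an integer $K$ such that, if $\varsigma_K>0$ and (N) holds, then
\[
\Delta_n\le Cn^{-1/2+\theta}\beta_n\le Cn^{-2/3+\theta}\int\sigma^{-1/3}d\mu,
\]
where $C$ depends only on $\theta$, $D$ and $\varsigma_K$.
\end{theorem}

We do not claim that the exponent $2/3$ is optimal. Condition (N) does not require the individual coordinates $X(t)$ to be non-lattice, as the next lemma shows.

\begin{lemma}\label{l:lip}
Condition (N) holds if $X=\Psi(U)$, where $U$ is uniform on $[0,1]^k$ and $\Psi\colon[0,1]^k\to L_1(\mu)$ is Lipschitz.
\end{lemma}

\section{Application to Empirical Distribution Functions}\label{sec:appl}
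Let $U_1,\dots,U_n$ be i.i.d.\ with distribution function $G$ and empirical distribution function $G_n$. Let $Z$ be the Gaussian limit of $\sqrt n(G_n-G)$.

\begin{corollary}\label{c2}
Suppose that either
\begin{itemize}
\item[(i)] $G$ is supported on a compact interval $T$ and has a density bounded away from zero there, or
\item[(ii)] $G$ is the uniform distribution on $T=[0,1]^k$ for some $k\ge1$.
\end{itemize}
Then, for every $\theta>0$,
\[
\sup_{r\ge0}\Big|\Pr\Big(\sqrt n\int_T|G_n-G|\,dt\le r\Big)-\Pr\Big(\int_T|Z|\,dt\le r\Big)\Big|=O(n^{-2/3+\theta}).
\]
\end{corollary}

In case (i), $\int|G_n-G|\,dt$ is the $1$-Wasserstein distance between the empirical and the true law; see \cite{BGM99} for its limit theory. In case (ii), it is the $L_1$-discrepancy of $n$ random points. In both cases the limit law is accurate beyond the scale $n^{-1/2}$ of the jumps of the empirical process.

\section{Smoothing Inequalities}\label{sec:smooth}
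Fix $\delta\in(0,1/20]$ and put $\gamma:=\delta/50$ and $\kappa:=\delta/200$. Define
\[
\nu_t:=1\vee n\sigma(t)^2,\qquad h_t:=n^{-1/2+\delta}\nu_t^{1/6}\in[n^{-1/2+\delta},n^{-1/3+\delta}].
\]
Directly from these definitions,
\begin{equation}\label{eq:h}
\int h_t^{-1}d\mu=n^{1/2-\delta}\beta_n,\qquad\int h_t\Big(1\wedge\frac{h_t}{\sigma(t)}\Big)d\mu\le n^{-1/2+2\delta}\beta_n .
\end{equation}
Let $\rho$ be an even smooth probability density supported in $[-1,1]$, and set $\psi_h(u):=\int|u-hz|\rho(z)dz$. Then $\psi_h$ is even and convex, $|\psi_h'|\le1$, $\psi_h''(u)=2h^{-1}\rho(u/h)$, and $0\le\psi_h(u)-|u|\le h1\{|u|<h\}$. Let $\phi\colon\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
\[
F(y):=\int\psi_{h_t}(y(t))\,d\mu,\qquad R(y):=\int h_t\,\phi(y(t)/h_t)\,d\mu,\qquad f_y(t):=\psi_{h_t}'(y(t)).
\]
Thus $f_y$ is the gradient of $F$ at $y$, and
\begin{equation}\label{eq:sand}
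0\le F(y)-\|y\|_1\le R(y)\le1,\qquad \E R(W)+\E R(Z)\le Cn^{-1/2+2\delta}\beta_n .
\end{equation}
The last bound follows from \eqref{eq:h} and the univariate Berry--Esseen theorem, because $\E|X(t)|^3\le\sigma(t)^2$ and $h_t\ge n^{-1/2}$.

For a tuple $\bt=(t_1,\dots,t_m)\in T^m$, possibly empty, let $N_\bt:=\{y:|y(t_l)|\le2h_{t_l}\text{ for all }l\}$ and
\[
v_\bt(f):=\min_{a\in\R^m}\Big\{\Var\Big(\langle f,X\rangle-\sum_la_lX(t_l)\Big)+\sum_la_l^2h_{t_l}^2\Big\}.
\]
The first lemma says that, near any given kinks, the gradient has a tangential component.

\begin{lemma}\label{l:nondeg}
For $\eta\in(0,\delta]$ and $A>0$ there is $K=K(\eta,A)$ such that, if $\varsigma_K>0$, then for all $m\ge0$ and $\bt\in T^m$,
\[
\Pr\big(W\in N_\bt,\ v_\bt(f_W)\le n^{-\eta}\big)\le Cn^{-A},
\]
where $C$ depends only on $\delta,\eta,A,m$ and $\varsigma_K$.
\end{lemma}

The other three lemmas treat low, intermediate and high frequencies.

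\begin{lemma}\label{l:low}
For $|\lambda|\le n^\gamma$, we have $|\E e^{\ii\lambda F(W)}-\E e^{\ii\lambda\|Z\|_1}|\le Cn^{-1/2+3\delta}\beta_n$, where $C$ depends only on $\delta$.
\end{lemma}

\begin{lemma}\label{l:mid}
There is $K=K(\delta)$ such that, if $\varsigma_K>0$, then
\begin{equation}\label{eq:decay}
|\E e^{\ii\lambda F(W)}|+|\E R(W)e^{\ii\lambda F(W)}|\le Cn^{-2}
\end{equation}
for $n^\kappa\le|\lambda|\le n^{1/2-\kappa}$, where $C$ depends only on $\delta$ and $\varsigma_K$.
\end{lemma}

\begin{lemma}\label{l:high}
There is $K=K(\delta)$ such that, if $\varsigma_K>0$, then \eqref{eq:decay} holds for $n^{1/2-\kappa}\le|\lambda|\le\sqrt n$. Under (N), it holds for $n^{1/2-\kappa}\le|\lambda|\le\sqrt n/\beta_n$, with $C$ depending also on $D$.
\end{lemma}

\begin{remark}[Relation to Previous Work]
Lemma \ref{l:high} linearizes the functional over a short block of summands, as in \cite{G86}. Lemma \ref{l:mid} is a discrete form of the Malliavin method for smoothness of densities. It uses an independent copy of each summand to remove terms of third order, a symmetrization applied to rectangles in \cite{FK21,CCK23}. Splitting a derivative into parts normal and tangent to the faces of a polytope appears in \cite{FKLZ}. The convexity used for Lemma \ref{l:nondeg} is a Gaussian relative of the complex uniform convexity of $L_1$ \cite{DGT84}.
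\end{remark}

\section{Proofs for Sections \ref{sec:main}--\ref{sec:appl}}\label{sec:proofs}
In all proofs we may assume that $n$ exceeds a threshold depending on the same quantities as the asserted constants.

\begin{proof}[Proof of Proposition \ref{p:density}]
Fix $\delta$, and take $K$ from Lemma \ref{l:mid}. For large $|\lambda|$, let $n:=\lceil|\lambda|^{3/\gamma}\rceil$, so that $n^\kappa\le|\lambda|\le n^\gamma$. Lemmas \ref{l:low} and \ref{l:mid} give
\begin{equation}\label{eq:gdecay}
|\E e^{\ii\lambda\|Z\|_1}|\le Cn^{-1/3}\le C|\lambda|^{-1/\gamma}.
\end{equation}
Fourier inversion with $\delta=1/20$ proves the first claim. If all eigenvalues are positive, then $\gamma$ can be taken arbitrarily small, which proves the second.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Let $\delta:=(\theta/4)\wedge(1/20)$, and let $K$ be large enough for Lemmas \ref{l:mid} and \ref{l:high}. Put $\Lambda:=\sqrt n$ for Theorem \ref{t1} and $\Lambda:=\sqrt n/\beta_n$ for Theorem \ref{t2}; in both cases $\Lambda\le n^{2/3}$. It suffices to show that $\Delta_n\le C\mathfrak r$, where $\mathfrak r:=\Lambda^{-1}+n^{-1/2+4\delta}\beta_n$.

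By \eqref{eq:gdecay}, $\|Z\|_1$ has a bounded density. Apply Lemma \ref{a:esseen} to $F(W)$ and $\|Z\|_1$. For $|\lambda|\le1/n$, their characteristic functions differ by at most $3|\lambda|$. For $1/n\le|\lambda|\le n^\gamma$, use Lemma \ref{l:low}. For $n^\gamma\le|\lambda|\le\Lambda$, use \eqref{eq:decay} and \eqref{eq:gdecay}. This yields
\begin{equation}\label{eq:smoothed}
\sup_r|\Pr(F(W)\le r)-\Pr(\|Z\|_1\le r)|\le C\mathfrak r .
\end{equation}

It remains to remove the smoothing. Write $F=F(W)$ and $R=R(W)$. By \eqref{eq:sand},
\[
\Pr(F\le r)\le\Pr(\|W\|_1\le r)\le\Pr(F\le r+\Lambda^{-1})+\sum_u\Pr(u<F-r\le2u,\ R>u),
\]
where $u$ runs over the numbers $2^j/\Lambda\le1$ with $j\ge0$. With $w$ as in \eqref{eq:fejer}, each term of the sum is at most
\[
\frac1u\E\Big[R\,w\Big(\frac{F-r}u\Big)\Big]\le2\int_{-1/u}^{1/u}|\E Re^{\ii\lambda F}|\,d\lambda\le4n^\kappa\E R+C\Lambda n^{-2}.
\]
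There are $O(\log n)$ terms, so \eqref{eq:sand} bounds their sum by $C\mathfrak r$. Now use \eqref{eq:smoothed} and the bounded density of $\|Z\|_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Discard the set $\{\sigma=0\}$, replace $X$ by $X/b$, and take $d\mu$ proportional to $b\,d\mathsf m$. This leaves $\Delta_n$ unchanged. If the covariance has finite rank, then $X$ lies in a finite-dimensional space, and the Berry--Esseen theorem for convex sets \cite{B03} gives $\Delta_n=O(n^{-1/2})$. Otherwise Theorem \ref{t1} applies for every $\theta$, and the first claim follows from $\beta_n\le1$. Under \eqref{eq:var} we may assume $\alpha\le1/3$. Then $\beta_n=O(n^{-\alpha/2})$, and we take $\theta=\alpha/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Let $T=\{1,2,\dots\}\times\{+,-\}$ and $\mu(j,\pm)=2^{-j-1}$. Let $X(j,\pm)=(\xi_0\pm2^{-j}\xi_j)/2$ with independent symmetric signs $\xi_j$. If $S_j$ is the normalized sum of $n$ copies of $\xi_j$, then
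\[
\|W\|_1=\frac12\sum_{j\ge1}2^{-j}\max(|S_0|,2^{-j}|S_j|).
\]
With probability at least $2/3$, we have $2^{-j}|S_j|\le1$ for all $j\ge1$. Independently of this event, $S_0$ takes some value $s\in[1,3]$ with probability at least $c/\sqrt n$. Hence $\|W\|_1$ has an atom of mass at least $2c/(3\sqrt n)$ at $s/2$. By Proposition \ref{p:density}, $\|Z\|_1$ has no atoms.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:lip}]
Let $L$ be the Lipschitz constant of $\Psi$, and put $\varphi(u):=\langle f,\Psi(u)\rangle$ and $v:=\Var\varphi(U)$. By the Efron--Stein inequality, for some coordinate $j$ the conditional variance $V$ of $\varphi(U)$ given the other coordinates satisfies $\E V\ge v/k$.

Fix those coordinates. Then $\varphi$ is an $L$-Lipschitz function of $u_j$, and its range is an interval of length $\ell\in[2\sqrt V,2]$. Its conditional law therefore dominates $L^{-1}$ times Lebesgue measure on this interval. For $|\xi|\ge1$, the modulus of its conditional characteristic function is at most
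\[
1-\frac\ell L\Big(1-\Big|\frac{\sin(\xi\ell/2)}{\xi\ell/2}\Big|\Big)\le1-\frac{c\ell^3}{L}\le1-\frac{cV^{3/2}}L .
\]
Averaging and using $\E V^{3/2}\ge(v/k)^{3/2}\ge k^{-3/2}v^2$ gives (N).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Take $X(t)=1\{U_1\le t\}-G(t)$, and let $\mu$ be normalized Lebesgue measure on $T$. The covariance has infinite rank, and $\sigma^{-1/3}=(G(1-G))^{-1/6}$ is integrable. The map $u\mapsto1\{u\le\cdot\}$ is Lipschitz into $L_1(\mu)$. In case (i), the quantile function of $G$ is also Lipschitz. So Lemma \ref{l:lip} and Theorem \ref{t2} apply.
\end{proof}

\section{Proofs for Section \ref{sec:smooth}}\label{sec:proofs2}

\begin{proof}[Proof of Lemma \ref{l:nondeg}]
Put $\tau:=n^{-\eta/8}$. Let $k\le\tau^{-4}$ be the number of eigenvalues exceeding $\tau^4$; for large $n$, $k\ge K$. Set $Py:=\sum_{j\le k}\langle y,e_j\rangle e_j$ and $Qy:=y-Py$. By \eqref{eq:KL}, the processes $PX$ and $QX$ are uncorrelated, and $\sup_t|PX(t)|\le\tau^{-2}$. Define
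\[
\Xi(y):=\int\psi_\tau(y)\,d\mu-\int\psi_\tau(Qy)\,d\mu,\qquad H(y):=e^{-\Xi(y)/\tau}.
\]

\medskip\textbf{Step 1.} We show that, within an overwhelming event, the event in the lemma implies $\Xi(W)\le5\tau$. Let
\[
\Gamma:=\operatorname{Cov}\big((QX)(t_l)\big)_{l\le m}+\operatorname{diag}(h_{t_l}^2).
\]
Lemma \ref{a:bern} shows that the event
\begin{equation}\label{eq:two}
\Big(\sum_{j\le k}\frac{\langle W,e_j\rangle^2}{\varsigma_j}\Big)^{1/2}\le\tau^{-2}\log^2n,\qquad\big|\Gamma^{-1/2}\big((QW)(t_l)\big)_l\big|\le C\log^2n
\end{equation}
is overwhelming. For the second bound, note that the summands have norm at most $2\sqrt m\,\tau^{-2}n^{-\delta}\le2\sqrt m$ and total variance at most $m$.

Suppose that \eqref{eq:two} holds, $W\in N_\bt$, and $v_\bt(f)\le\tau^8$ for $f=f_W$. Let $a$ attain the minimum defining $v_\bt(f)$. Regard $f$ and $a$ as fixed, and put $\ell(y):=\langle f,y\rangle-\sum_la_ly(t_l)$. Then $\Var\ell(X)\le\tau^8$ and $\sum_la_l^2h_{t_l}^2\le\tau^8$. We have the identity
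\[
\langle f,PW\rangle=\ell(PW)+\sum_la_lW(t_l)-\sum_la_l(QW)(t_l).
\]
Since $\sum_j\varsigma_j\ell(e_j)^2=\Var\ell(X)$, the first term is at most $\tau^2\log^2n$ by \eqref{eq:two}. The second is at most $2m\tau^4$. For the third, the variable $\sum_la_l(QX)(t_l)=\langle f,QX\rangle-\ell(QX)$ has standard deviation at most $\tau^2+\tau^4$. So $a^T\Gamma a\le5\tau^4$, and the third term is at most $C\tau^2\log^2n$ in absolute value.

By convexity, $F(W)-F(QW)\le\langle f,PW\rangle\le\tau$. Since $h_t\le\tau$, this gives $\Xi(W)\le5\tau$. It thus suffices to prove $\E H(W)\le Cn^{-A}$.

\medskip\textbf{Step 2.} We show that $\E H(W)\le C\,\E H(Z)$. With $b(x):=(\|x\|_3+\|Qx\|_3)/\tau$, we have
\[
|D^3H(y)[x,x,x]|\le Cb(x)^3H(y),\qquad e^{-b(x)}\le H(y+x)/H(y)\le e^{b(x)}.
\]
Moreover $b(X)\le3\tau^{-3}$, and $\tau b(Z)$ is sub-Gaussian with an absolute constant. Let $V$ be a sum of $n-1$ independent terms, each distributed as $X/\sqrt n$ or $Z/\sqrt n$, and independent of $X$ and $Z$. Taylor's formula and the equality of the first two moments give
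\[
|\E H(V+X/\sqrt n)-\E H(V+Z/\sqrt n)|\le Cn^{-3/2}\tau^{-9}\,\E H(V)\le Cn^{-1}\E H(V+Z/\sqrt n).
\]
Replacing the summands one at a time, we get $\E H(W)\le(1+C/n)^n\E H(Z)$.

\medskip\textbf{Step 3.} We bound $\E H(Z)$. For $g\sim N(0,1)$ and $0\le s\le1$,
\[
\E|a+sg|-\E|sg|=\int_0^{|a|}\Pr(|sg|\le u)\,du\ge q(a):=\int_0^{|a|}\Pr(|g|\le u)\,du .
\]
The function $q$ is even and convex, and $q(a)\ge c(a^2\wedge1)$. Condition on $PZ$, which is independent of $QZ$. By Jensen's inequality, $\|Z\|_1-\|QZ\|_1$ has conditional mean at least $q(\|PZ\|_1)$. It is also a $2\tau^2$-Lipschitz function of $(g_j)_{j>k}$, and it differs from $\Xi(Z)$ by at most $2\tau$. Gaussian concentration therefore gives
\[
\E H(Z)\le C\,\E\exp\big(-q(\|PZ\|_1)/\tau\big).
\]
By \eqref{eq:KL}, $\sup_t|e_j(t)|\le\varsigma_j^{-1/2}$, so $\|PZ\|_1\ge\varsigma_K\max_{j\le K}|g_j|$. Consequently
\[
\E H(Z)\le Ce^{-c/\tau}+C\big(1+c\varsigma_K^2/(K\tau)\big)^{-K/2}\le C\tau^{K/2}.
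\]
Take $K\ge16A/\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:low}]
By \eqref{eq:sand}, replacing $\|Z\|_1$ by $F(Z)$ costs at most $Cn^{-1/2+2\delta+\gamma}\beta_n$. So it suffices to compare $F(W)$ with $F(Z)$.

Put $h_0:=n^{-2\gamma}$, $F_0(y):=\int\psi_{h_0}(y)\,d\mu$ and $\omega_t:=\psi_{h_t}-\psi_{h_0}$. Then $|\omega_t|\le h_0$. With $\hat\rho(\xi):=\int e^{-\ii\xi z}\rho(z)dz$, we have
\[
\omega_t(u)=\int e^{\ii\xi u}\hat\omega_t(\xi)\,d\xi,\qquad\hat\omega_t(\xi)=\frac{\hat\rho(h_0\xi)-\hat\rho(h_t\xi)}{\pi\xi^2}.
\]
The function $\hat\omega_t$ is even. For any fixed $m\ge1$ and $A$,
\begin{equation}\label{eq:omega}
\int|\hat\omega_t|\le Ch_0,\qquad\int\xi^2|\hat\omega_t|\le\frac C{h_t},\qquad\int_{|\xi|>\sqrt n/m}|\hat\omega_t|\le Cn^{-A}.
\end{equation}
Since $|\lambda(F-F_0)|\le n^{-\gamma}$, Taylor's formula gives, uniformly in $y$,
\begin{equation}\label{eq:cluster}
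e^{\ii\lambda F(y)}=\sum_{m<1/\gamma}\frac{(\ii\lambda)^m}{m!}\int_{T^m}\int_{\R^m}H(y)\prod_l\hat\omega_{t_l}(\xi_l)\,d\xi\,d\mu^m+O(n^{-1}).
\end{equation}
Here $H(y):=\cos(\ell(y))e^{\ii\lambda F_0(y)}$ and $\ell(y):=\sum_l\xi_ly(t_l)$. Note that $H$ is even and $|\ell(X)|\le|\xi|_1$. By \eqref{eq:omega}, the region $|\xi|_1>\sqrt n$ contributes $O(n^{-1})$. Elsewhere we distinguish two cases.

\emph{Case 1: $\Var\ell(X)>n^{8\gamma}$.} Write $W=W'+U$, where $U$ contains $N:=\lfloor n^{1-6\gamma}\rfloor$ of the summands. Expand $e^{\ii\lambda F_0(W'+U)}$ in powers of $U$, with a remainder of order $J$. The remainder has mean at most $Ch_0^{-J}\E\|U\|_J^J\le Cn^{-\gamma J}$. By Lemma \ref{a:block}, the polynomial part multiplied by $e^{\pm\ii\ell(U)}$ has conditional mean at most $Cn^{J}\exp(-cn^{2\gamma})$ in modulus. Taking $J\ge1/\gamma$ gives $\E H(W)=O(n^{-1})$. The same argument gives $\E H(Z)=O(n^{-1})$.

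\emph{Case 2: $\Var\ell(X)\le n^{8\gamma}$.} Let $b(x):=|\ell(x)|+n^{2\gamma}\|x\|_6$. For $j\le6$ we have $|D^jH[x_1,\dots,x_j]|\le C\prod_ib(x_i)$. For $j=3,4$,
\[
\E b(X)^j\le C(1+|\xi|_1)^{j-2}n^{8\gamma},\qquad\E b(Z)^j\le Cn^{4j\gamma}.
\]
Put $H_3(y):=\E D^3H(y)[X,X,X]$. Lindeberg's replacement argument gives
\[
\E H(W)-\E H(Z)=\frac1{6n^{3/2}}\sum_{i=1}^n\E H_3(V_i)+O\Big(\frac{\E b(X)^4+\E b(Z)^4}n\Big),
\]
where $V_i$ is a sum of $n-1$ independent terms distributed as $X/\sqrt n$ or $Z/\sqrt n$. The function $H_3$ is odd, so its mean under a centered Gaussian law vanishes. A second replacement argument therefore gives
\[
|\E H_3(V_i)|\le Cn^{-1/2}\,\E b(X)^3\,\big(\E b(X)^3+\E b(Z)^3\big).
\]

In both cases, $|\E H(W)-\E H(Z)|\le Cn^{-1+20\gamma}(1+|\xi|_1^2)$. Insert this in \eqref{eq:cluster}. By \eqref{eq:omega}, \eqref{eq:h} and $|\lambda|h_0\le1$,
\[
|\E e^{\ii\lambda F(W)}-\E e^{\ii\lambda F(Z)}|\le Cn^{-1+20\gamma}\big(1+n^{\gamma+1/2-\delta}\beta_n\big)\le Cn^{-1/2}\beta_n .\qedhere
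\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:mid}]
Assume $\lambda>0$. Choose, in this order,
\[
M:=\lceil6/\kappa\rceil,\qquad J:=\lceil(2M+3)/\kappa\rceil,\qquad\eta:=\kappa/(2J+2),\qquad m_*:=1+MJ .
\]
We will integrate by parts $M$ times. The integer $K$ is chosen last, in Step 2.

\medskip\textbf{Step 1: discretization.} Replace $\mu$ by the empirical measure of $n^6$ i.i.d.\ points drawn from $\mu$, independently of the data. This changes $F(W)$ and $R(W)$ by at most $2n^{-3}$ in mean. On average over the points, it thus changes the left side of \eqref{eq:decay} by $O(n^{-2})$.

The nonzero $\varsigma_j$ are also the eigenvalues of the operator $\int X(t)\otimes X(t)\,d\mu(t)$ on $L_2(\Pr)$. The mean squared Hilbert--Schmidt norm of the change in this operator is at most $n^{-6}$. Hence the new $K$-th eigenvalue is at least $\varsigma_K/2$, except with probability $O(n^{-6})$. We may therefore assume that $|T|\le n^6$.

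\medskip\textbf{Step 2: random signs.} Let $X_i'$ be independent copies of $X_i$, and let $\eps_i$ be independent symmetric signs. Put
\[
x_i:=\frac{X_i-X_i'}{2\sqrt n},\qquad Y:=\sum_i\frac{X_i+X_i'}{2\sqrt n}+\sum_i\eps_ix_i .
\]
Then $Y$ has the law of $W$. Write $x(t):=(x_i(t))_{i\le n}\in\R^n$, so that $|x(t)|\le1$ and $|x(t)|_\infty\le n^{-1/2}$. For a tuple $\bt$ of length $m\le m_*$, define
\[
\mathsf A_\bt:=I_n+\sum_l\frac{x(t_l)x(t_l)^T}{h_{t_l}^2},\qquad k_\bt(s,t):=x(s)^T\mathsf A_\bt^{-1}x(t),\qquad p_\bt:=(\det\mathsf A_\bt)^{-1/2},
\]
and
\begin{align*}
\hat v_\bt(f)&:=\iint k_\bt(s,t)f(s)f(t)\,d\mu(s)\,d\mu(t)\\
&\phantom{:}=\min_{a\in\R^m}\Big\{\sum_i\Big(\langle f,x_i\rangle-\sum_la_lx_i(t_l)\Big)^2+\sum_la_l^2h_{t_l}^2\Big\}.
\end{align*}
The equality is the ridge regression identity $z^T(I+BB^T)^{-1}z=\min_b(|z-Bb|^2+|b|^2)$.

We first compare $\hat v_\bt$ with $v_\bt$. Let $\Gamma:=\operatorname{Cov}(X(t_l))_l+\operatorname{diag}(h_{t_l}^2)$ and
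\[
z_i:=\big(x_i,\Gamma^{-1/2}(x_i(t_l))_l\big)\in L_2(\mu)\oplus\R^m .
\]
Then $|z_i|^2\le Cn^{-2\delta}$ and $\sum_i\E|z_i|^2\le C$. By Lemma \ref{a:bern}, on an overwhelming event $\sum_i(z_i\otimes z_i-\E z_i\otimes z_i)$ has Hilbert--Schmidt norm at most $Cn^{-\delta}\log^2n$.

Let $|f|\le1$, and let $q$ and $\hat q$ be the expressions minimized in $v_\bt(f)$ and $\hat v_\bt(f)$, evaluated at the same $a$. The vector $(f,-\Gamma^{1/2}a)$ has squared norm at most $3+2q$. Hence $\hat q\ge q/2-C(3+2q)n^{-\delta}\log^2n$, and so
\[
\hat v_\bt(f)\ge v_\bt(f)/4-n^{-\delta/2}\quad\text{for all }|f|\le1 .
\]

Let $\mathcal E$ be the event that
\begin{itemize}
\item[(a)] $n|x(t)|^2\le n^\delta\nu_t$ for all $t\in T$, and
\item[(b)] $\hat v_\bt(f_Y)>2n^{-\eta}$ for every $\bt$ of length at most $m_*$ with $Y\in N_\bt$.
\end{itemize}
Property (a) is overwhelming by Lemma \ref{a:bern}. For (b), use the comparison above, Lemma \ref{l:nondeg} with $\eta/2$ and $A=6m_*+2M+6$, and a union bound. This fixes $K$ and gives $\Pr(\mathcal E^c)\le n^{-2M-5}$.

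From now on we condition on $(X_i,X_i')_{i\le n}$, and $\E_\eps$ and $\Pr_\eps$ refer to the signs. By Markov's inequality, outside an event of probability $n^{-2}$ we have
\begin{equation}\label{eq:good}
\Pr_\eps(\mathcal E^c)\le n^{-2M-3}.
\end{equation}
We assume \eqref{eq:good}; in particular, (a) holds.

\medskip\textbf{Step 3: tangent directions.} For $s\in T$, put $u^s:=\mathsf A_\bt^{-1}x(s)$, so that $u^s\cdot x(t)=k_\bt(s,t)$. We have $k_\bt(t,t)\le1$ and $k_\bt(t_l,t_l)\le h_{t_l}^2$. The matrix determinant lemma gives $(p_\bt/p_{(\bt,t)})^2=1+k_\bt(t,t)/h_t^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:key}
|k_\bt(s,t)|\le1,\qquad\frac{|u^s\cdot x(t_l)|}{h_{t_l}}\le1,\qquad\frac{|u^s\cdot x(t)|}{h_t}\,p_{(\bt,t)}\le p_\bt,\qquad p_{(\bt,t)}\le p_\bt .
\end{equation}
The second inequality says that $u^s$ is tangent to the existing kinks. The third says that the probability of a new kink will pay for its derivative. Since $u^s=x(s)-\sum_lh_{t_l}^{-2}k_\bt(s,t_l)x(t_l)$, we also have
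\begin{equation}\label{eq:u}
|u^s|\le1,\qquad|u^s|_\infty\le Cn^{-\delta}.
\end{equation}

The number $p_\bt$ does bound the probability of the kinks. Let $\mathsf G$ be the Gram matrix of the vectors $x(t_l)/h_{t_l}$, whose entries are at most $n^{-\delta}$ in modulus. By \eqref{eq:fejer} and the inequality $|\cos z|\le e^{-z^2/2}$ for $|z|\le1$,
\begin{equation}\label{eq:small}
\Pr_\eps(Y\in N_\bt)\le\E_\eps\prod_lw\Big(\frac{Y(t_l)}{h_{t_l}}\Big)\le C\int_{[-1,1]^m}e^{-\xi^T\mathsf G\xi/2}d\xi\le\frac{C}{\sqrt{\det(I+\mathsf G)}}=Cp_\bt .
\end{equation}

\medskip\textbf{Step 4: monomials.} Regard $Y$, $F=F(Y)$ and $f=f_Y$ as smooth functions of $\eps\in\R^n$. Let $\chi_0\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi(z):=\chi_0(z)/z$; all derivatives of $\chi$ are bounded.

A \emph{monomial} with tuple $\bt$ is a product of factors of the following kinds:
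\begin{itemize}
\item[(M1)] one factor $\vartheta(Y(t_l)/h_{t_l})$ for each entry of $\bt$, where $\vartheta$ is $\rho$, $\phi$ or a derivative of one of them;
\item[(M2)] factors $f(s)$ with $s\in T$;
\item[(M3)] factors $\chi^{(j)}(n^\eta\hat v_{\mathbf s}(f))$, for arbitrary tuples $\mathbf s$;
\item[(M4)] linear factors $u'\cdot\eps$, where $u'$ satisfies \eqref{eq:u}.
\end{itemize}
Below, the number of factors and the orders of the derivatives stay bounded in terms of $M$ and $J$, and there are at most $M$ linear factors. So each monomial vanishes unless $Y\in N_\bt$, and it is at most $Cn^{M/2}$ in modulus on $[-1,1]^n$.

For a finite combination $\sum_jc_j\Theta_j$ of monomials with tuples $\bt_j$, we call $\sum_j|c_j|$ its \emph{mass} and $\sum_j|c_j|p_{\bt_j}$ its \emph{reduced mass}. The functions $1$ and $R(Y)$ are such combinations, with both masses at most $1$.

The derivatives of the factors in a direction $u\in\R^n$ are
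\begin{align}
\partial_u\vartheta(Y(t)/h_t)&=\frac{u\cdot x(t)}{h_t}\,\vartheta'(Y(t)/h_t),\notag\\
\partial_uf(t)&=2\,\frac{u\cdot x(t)}{h_t}\,\rho(Y(t)/h_t),\notag\\
\partial_u\chi^{(j)}(n^\eta\hat v_{\mathbf s}(f))&=2n^\eta\chi^{(j+1)}(n^\eta\hat v_{\mathbf s}(f))\iint k_{\mathbf s}(s,t)f(s)\,\partial_uf(t)\,d\mu(s)\,d\mu(t),\label{eq:rules}\\
\partial_u(u'\cdot\eps)&=u\cdot u',\notag\\
\partial_ue^{\ii\lambda F}&=\ii\lambda e^{\ii\lambda F}\int(u\cdot x(t))f(t)\,d\mu(t).\notag
\end{align}
Thus the derivative of $e^{\ii\lambda F}$ times a monomial is $e^{\ii\lambda F}$ times a combination of monomials. The second and third rules append the point $t$ to the tuple; the others leave the tuple unchanged.

\medskip\textbf{Step 5: one integration by parts.} Let $\Theta$ be a monomial with tuple $\bt$ and fewer than $M$ linear factors. We claim that
\begin{equation}\label{eq:step}
\E_\eps[e^{\ii\lambda F}\Theta]=\E_\eps[e^{\ii\lambda F}\Theta']+O(n^{-M-2}),
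\end{equation}
where $\Theta'$ is a combination of mass at most $Cn$ and reduced mass at most $Cn^{-\kappa/2}p_\bt$. Each monomial of $\Theta'$ has at most one more linear factor than $\Theta$, and at most $J$ more entries in its tuple.

Write $\hat v=\hat v_\bt(f)$. By (b) and \eqref{eq:good}, multiplying $\Theta$ by $\chi_0(n^\eta\hat v)=n^\eta\hat v\,\chi(n^\eta\hat v)$ changes the left side of \eqref{eq:step} by $O(n^{-M-2})$. Also, $\hat v=\int f(s)\,\partial_{u^s}F\,d\mu(s)$. With $\Theta_s:=\Theta\,\chi(n^\eta\hat v)f(s)$, we are therefore left with
\begin{equation}\label{eq:left}
\frac{n^\eta}{\ii\lambda}\int\E_\eps\big[\Theta_s\,\partial_{u^s}e^{\ii\lambda F}\big]\,d\mu(s).
\end{equation}
Fix $s$, and write $u=u^s$ and $\Phi=e^{\ii\lambda F}\Theta_s$. Lemma \ref{a:cum}, applied to each sign, gives
\begin{align}
\E_\eps[\Theta_s\partial_ue^{\ii\lambda F}]={}&\E_\eps[(u\cdot\eps)\Phi]-\E_\eps[e^{\ii\lambda F}\partial_u\Theta_s]-\sum_{j=3}^{J-1}b_j\sum_iu_i\E_\eps\partial_i^j\Phi\notag\\
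&+O\Big(\sum_i|u_i|\sup_{[-1,1]^n}|\partial_i^J\Phi|\Big).\label{eq:ibp}
\end{align}
We examine the four terms in turn.

The first term is a single monomial with tuple $\bt$, multiplied by $e^{\ii\lambda F}$. In the second, \eqref{eq:rules} and \eqref{eq:key} show that $\partial_u\Theta_s$ has reduced mass at most $Cn^\eta p_\bt$. Its mass is at most $Cn^{\eta+1/2}$.

For the third term, apply \eqref{eq:rules} in the coordinate direction $i$. Each derivative contributes a factor at most $Cn^\eta$, possibly an average over points of $T$, and the $i$-th entry of a vector $\mathbf b$. This vector has the form $x(t)/h_t$, $u'$ or $\lambda x(t)$. Neither $\mathbf b$ nor the resulting monomial depends on $i$. By (a),
\[
|x(t)/h_t|_6^6\le n^{-2}|x(t)|^2h_t^{-6}\le n^{-5\delta},\qquad|\lambda x(t)|_6^6\le\lambda^6n^{-2}.
\]
So in all cases
\begin{equation}\label{eq:b}
|\mathbf b|_6\le1+\lambda n^{-1/3},\qquad|\mathbf b|_\infty\le Cn^{-\kappa}.
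\end{equation}
For $j\ge3$, H\"older's inequality with exponents $2,6,6,6$ gives
\[
\sum_i|u_i\mathbf b^{(1)}_i\cdots\mathbf b^{(j)}_i|\le C(1+\lambda^3/n).
\]
The third term thus has mass at most $Cn^{J\eta}(1+\lambda^3/n)$. Appending points does not increase $p_\bt$, so its reduced mass is at most $p_\bt$ times this bound.

By \eqref{eq:b}, the fourth term is at most $Cn^{1/2+M/2+J\eta-J\kappa}=O(n^{-M-2})$.

Finally, the prefactor in \eqref{eq:left} gives
\[
\frac{n^{(J+1)\eta}}\lambda\Big(1+\frac{\lambda^3}n\Big)\le2n^{-\kappa/2},
\]
because $n^\kappa\le\lambda\le n^{1/2-\kappa}$. This proves \eqref{eq:step}.

\medskip\textbf{Step 6: iteration.} Start from $1$ or $R(Y)$, and apply \eqref{eq:step} to every monomial, $M$ times in succession. The accumulated error is $O(n^{-2})$. The final combination has mass at most $Cn^M$ and reduced mass at most $Cn^{-M\kappa/2}\le Cn^{-3}$.

By Hoeffding's inequality, each linear factor exceeds $\log n$ in modulus with probability at most $2e^{-(\log n)^2/2}$. So by \eqref{eq:small}, each final monomial satisfies
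\[
\E_\eps|\Theta|\le C(\log n)^Mp_\bt+Cn^{M/2}e^{-(\log n)^2/2}.
\]
The conditional expectations are therefore $O(n^{-2})$, and \eqref{eq:decay} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:high}]
In both cases $|\lambda|\le\sqrt n/\beta_n$. Write $W=W'+U$, where $U$ contains $N:=\lfloor n^{\delta/4}\rfloor$ of the summands. Then $|U(t)|\le n^{-1/2+\delta/4}$ and $|U(t)|/h_t\le n^{-3\delta/4}$. Put $f:=f_{W'}$, and for $z\in[0,1]$ let
\[
\varphi(z):=\lambda\big(F(W'+zU)-z\langle f,U\rangle\big).
\]
Then $\varphi'(0)=0$. For $j\ge2$, \eqref{eq:h} gives
\[
|\varphi^{(j)}(z)|\le C|\lambda|\,n^{-1+\delta/2}\,n^{-3\delta(j-2)/4}\int h_t^{-1}d\mu\le Cn^{-j\delta/4}.
\]
Let $\Theta$ denote $1$ or $R$. It follows that the $J$-th derivative of $z\mapsto\Theta(W'+zU)e^{\ii\varphi(z)}$ is $O(n^{-J\delta/4})$. Taking $J=\lceil8/\delta\rceil$, we obtain
\[
\Theta(W)e^{\ii\lambda F(W)}=e^{\ii\lambda\langle f,U\rangle}\,\Pi(U)+O(n^{-2}).
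\]
Here $\Pi(U)$ is a sum of integrals of products $U(s_1)\cdots U(s_j)$ with $j<J$. Its coefficients depend only on $W'$ and have total mass at most $Cn^{2J}$.

We have $|f-f_W|\le Cn^{-3\delta/4}$. Apply Lemma \ref{l:nondeg} with $m=0$, $\eta=\delta/40$ and $A=2$. It shows that $v_\emptyset(f)\ge n^{-\delta/32}$, except on an event of probability $O(n^{-2})$ determined by $W'$. Outside this event,
\[
\big|\E\big[e^{\ii\lambda\langle f,X\rangle/\sqrt n}\mid W'\big]\big|\le\exp(-n^{-\delta/8}).
\]
This follows from \eqref{eq:cf} when $n^{1/2-\kappa}\le|\lambda|\le\sqrt n$, and from (N) when $|\lambda|>\sqrt n$. Lemma \ref{a:block} now bounds the conditional mean of $e^{\ii\lambda\langle f,U\rangle}\Pi(U)$ by $Cn^{3J}\exp(-cn^{\delta/8})$.
\end{proof}

\section{Auxiliary Lemmas}\label{sec:aux}
We use the Fej\'er majorant
\begin{equation}\label{eq:fejer}
w(z):=2\Big(\frac{\sin(z/2)}{z/2}\Big)^2=2\int_{-1}^1(1-|\xi|)e^{\ii\xi z}d\xi\ \ge\ 1\{|z|\le2\}.
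\end{equation}

\begin{lemma}[Esseen's inequality]\label{a:esseen}
Let $V_1$ and $V_2$ be real random variables, where $V_2$ has a density bounded by $L$. Then, for every $\Lambda>0$,
\[
\sup_r|\Pr(V_1\le r)-\Pr(V_2\le r)|\le C\int_{-\Lambda}^\Lambda\frac{|\E e^{\ii\lambda V_1}-\E e^{\ii\lambda V_2}|}{|\lambda|}\,d\lambda+\frac{CL}\Lambda ,
\]
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
See \cite[Chapter V]{Pe75}.
\end{proof}

\begin{lemma}[Bernstein's inequality]\label{a:bern}
Let $V_i$ be independent centered random elements of a separable Hilbert space, with $|V_i|\le b$ and $\sum_i\E|V_i|^2\le b^2$. Then $\Pr(|\sum_iV_i|>bu)\le2e^{-cu}$ for $u\ge1$, where $c>0$ is an absolute constant.
\end{lemma}
\begin{proof}
See \cite[Section 3]{Pi94}.
\end{proof}

\begin{lemma}[Cumulant expansion]\label{a:cum}
There are real numbers $b_3,b_4,\dots$ such that, for a symmetric sign $\eps$, every $J\ge3$ and every smooth $\Phi$,
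\[
\E\eps\Phi(\eps)=\E\Phi'(\eps)+\sum_{j=3}^{J-1}b_j\E\Phi^{(j)}(\eps)+O_J\Big(\sup_{[-1,1]}|\Phi^{(J)}|\Big).
\]
\end{lemma}
\begin{proof}
Define the $b_j$ by $\tanh z=z+\sum_{j\ge3}b_jz^j$. Compare the coefficients of $z^k$ in the identity $\E\eps e^{z\eps}=\tanh z\cdot\E e^{z\eps}$. This proves the formula, without remainder, for polynomials of degree less than $J$. Taylor's formula gives the general case.
\end{proof}

\begin{lemma}[Block estimate]\label{a:block}
Let $\ell$ be a linear functional, and let $U:=n^{-1/2}\sum_{i\le N}X_i$ with $2J\le N\le n$. For $j\le J$ and $s_1,\dots,s_j\in T$,
\[
\big|\E e^{\ii\ell(U)}U(s_1)\cdots U(s_j)\big|\le C_Jn^{J/2}\big|\E e^{\ii\ell(X)/\sqrt n}\big|^{N/2}.
\]
If $|\ell(X)|\le\sqrt n$, then
\begin{equation}\label{eq:cf}
\big|\E e^{\ii\ell(X)/\sqrt n}\big|\le\exp\big(-\Var\ell(X)/(3n)\big).
\end{equation}
Both bounds hold with $Z$ in place of $X$, without the restriction on $\ell$.
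\end{lemma}
\begin{proof}
Expand the product into $N^j$ terms. Each involves at most $J$ summands, and the remaining ones, at least $N/2$ in number, factor out. For \eqref{eq:cf}, write the squared modulus as $\E\cos(\ell(X_1-X_2)/\sqrt n)$ and use $\cos z\le1-z^2/3$ for $|z|\le2$. The Gaussian case of \eqref{eq:cf} is immediate.
\end{proof}

\end{document}
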